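\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}^{1}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Long projections of self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subseteq\R^{d}$, $d\geq2$, be a self-similar set of Hausdorff dimension $1$ that does not lie in a hyperplane. We prove, with no assumption on separation or on rotations, that for every $c>0$ only finitely many projections of $K$ onto lines have length at least $c$. Thus only finitely many projections are intervals and only countably many have positive length. For $d\geq3$ the number of interval projections can be arbitrarily large. In the plane it is at most six when the defining maps have a common linear part, and six is attained.
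\end{abstract}

\section{Introduction}

\subsection{Overview}

By a theorem of Besicovitch \cite{Be}, a purely unrectifiable plane set of finite length projects to a set of length zero in almost every direction. For self-similar sets one expects far fewer exceptional directions than this theorem allows. Kenyon \cite{Ke} determined them for the $1$-dimensional Sierpinski triangle, where they form a countable dense set. For $m$ homotheties of ratio $1/m$, countability follows from the rationality of digit sets of one-dimensional tiles, see Lagarias and Wang \cite{LW}. If the maps generate a dense group of rotations of the plane, then there is no exceptional direction, by Ero\u{g}lu \cite{Er} and Farkas \cite{F1}. Recently Wu \cite{Wu} showed that the \emph{dimension} of a projection of a planar self-similar measure drops in at most countably many directions. This does not decide which projections have positive length.

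Farkas \cite{F2} studied the directions in which the projection is an interval. He proved that a planar self-similar $1$-set that does not lie in a line has finitely many of them, provided that either the strong separation condition holds or all the maps are homotheties. For homotheties he also sketched a proof in higher dimensions.

We remove both assumptions, in every dimension, and strengthen the conclusion: only finitely many projections are longer than any given positive number, whether or not they are intervals. In particular, the exceptional set in Besicovitch's theorem is countable for self-similar sets. We then ask how many interval projections there can be. The final section contains the examples that show our bounds to be sharp where we claim this.

\subsection{Definitions and notations}

We write $\Pi_{M}$ for the orthogonal projection onto a subspace $M$, $|A|$ for the Lebesgue measure of $A\subseteq\R$, and $\#A$ for cardinality. A vector $\xi$ is identified with the function $x\mapsto\xi\cdot x$. A \emph{$1$-set} is a set of positive finite $\Hm$-measure. Let $IP(K)$ be the set of lines $M$ through the origin for which $\Pi_{M}(K)$ is an interval.

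Throughout, $K=\bigcup_{i=1}^{m}S_{i}(K)$ is the attractor in $\R^{d}$ of the similarities
\[
S_{i}(x)=r_{i}T_{i}(x)+v_{i},\qquad 0<r_{i}<1,\quad T_{i}\text{ orthogonal}.
\]
We call $S_{i}$ a \emph{homothety} if $T_{i}=\pm\mathrm{Id}$, and put $r_{\min}=\min_{i}r_{i}$. For a word $w=i_{1}\dots i_{k}$ let $S_{w}=S_{i_{1}}\circ\dots\circ S_{i_{k}}$, with ratio $r_{w}$ and orthogonal part $T_{w}$, and let $K_{w}=S_{w}(K)$. Deleting the last letter of $w$ gives $w^{-}$. Let $\Tb$ be the closed group generated by the $T_{i}$. It is compact, so the $T_{w}$ are dense in it.

\subsection{Finiteness of long projections}

The following is our main result. It is proved in Section \ref{sec:main}.

\begin{thm}\label{thm:main}
Let $d\geq2$ and let $K\subseteq\R^{d}$ be a self-similar set with $\dim_{H}K\leq1$ that is not contained in an affine hyperplane. Then for every $c>0$ there are only finitely many lines $M$ through the origin with $\Hm(\Pi_{M}(K))\geq c$.
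\end{thm}

\begin{cor}\label{cor:main}
Let $K$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] $IP(K)$ is finite.
\item[(ii)] $\Hm(\Pi_{M}(K))=0$ for all but countably many lines $M$ through the origin.
\item[(iii)] If $\Hm(\Pi_{M}(K))>0$, then $M$ has a finite orbit under $\Tb$ and $\Pi_{M}(K)$ contains a non-degenerate interval.
\end{enumerate}
\end{cor}

\begin{rem}
The hypotheses are needed. A line segment has only interval projections. There are planar self-similar sets of dimension arbitrarily close to $1$ all of whose projections are non-degenerate intervals \cite[Section 5]{F2}. By Kenyon's result, `countably' cannot be replaced by `finitely' in (ii).
\end{rem}

As in \cite{F2}, we show that the directions in question cannot accumulate. Suppose that $\xi_{n}\to\xi$ and that the projections $\xi_{n}(K)$ are long. Near a density point, $\xi_{n}(K)$ is almost exactly tiled by the images of boundedly many copies of $K$. We show that tilting the limiting directions must open a gap or create an overlap at the scale of the tilt. A comparison at the scale of a perturbation is also used, for entropy, in \cite{Wu}.

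\subsection{The number of interval projections}

Outside the plane, Corollary \ref{cor:main}(i) cannot be improved to a uniform bound.

\begin{thm}\label{thm:many}
For every $d\geq3$ and every $n$ there is a self-similar $1$-set $K\subseteq\R^{d}$, defined by homotheties and not contained in an affine hyperplane, with $\#IP(K)\geq n$.
\end{thm}

In the plane there are arithmetic obstructions.

\begin{thm}\label{thm:plane}
Let $K\subseteq\R^{2}$ be the attractor of $\{S_{i}\}_{i=1}^{m}$. Assume that $\dim_{H}K\leq1$ and that $K$ is not contained in a line.
\begin{enumerate}
\item[(i)] If $\sum_{i}r_{i}=1$, then $\#IP(K)\leq2m$.
\item[(ii)] If the $S_{i}$ have a common linear part, then $\#IP(K)\leq6$.
\item[(iii)] If the $S_{i}$ are homotheties and the $r_{i}$ span a $k$-dimensional vector space over $\mathbb{Q}$, then $\#IP(K)\leq\max\{8,4^{k}\}$. In particular, $\#IP(K)\leq8$ for rational ratios.
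\end{enumerate}
\end{thm}

Part (i) applies to every $1$-set with the open set condition, and equality occurs for $m=2$. Parts (ii) and (iii) need no separation condition, and the bound in (ii) is attained. We do not know whether $8$ is attained in (iii), or whether one constant bounds $\#IP(K)$ for all planar $K$ as above.

\section{Measure and separation}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:main}, $K$ is as in Theorem \ref{thm:main} and $\operatorname{diam}K=1$. Call an affine function $\phi:\R^{d}\to\R$ \emph{thick} if $|\phi(K)|>0$. We assume that a thick function exists, as otherwise there is nothing to prove. Then $\dim_{H}K=1$ and $\Hm(K)>0$, while $\Hm(K)<\infty$ by \cite[Theorem 3.2]{Fa}. Let $\mu$ be $\Hm|_{K}$, normalised to be a probability measure. A ball $B(x,\rho)$ with $x\in K$ and $\rho\leq1$ contains a set $K_{w}$ with $r_{w}\geq r_{\min}\rho$, so
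\begin{equation}\label{eq:low}
\mu(B(x,\rho))\geq r_{\min}\rho .
\end{equation}
Since $K$ lies in no hyperplane, there is $c_{0}>0$ such that for every affine $\phi$ and every word $w$
\begin{equation}\label{eq:width}
\operatorname{diam}\phi(K_{w})\geq c_{0}r_{w}\|\nabla\phi\|.
\end{equation}

We rely on the following result, which needs no separation condition.

\begin{thm}[{Farkas \cite[Theorem 1.3]{F1}}]\label{thm:F}
For every affine $\phi:\R^{d}\to\R$, every $T\in\Tb$ and every Borel set $A\subseteq K$ we have $|\phi(T(A))|=\mu(A)\,|\phi(K)|$.
\end{thm}

\begin{lem}\label{lem:thick}
Let $\phi$ be thick.
\begin{enumerate}
\item[(i)] For compact $A\subseteq K$ and an interval $I$ we have $\mu(A\cap\phi^{-1}(I))=|\phi(A)\cap I|/|\phi(K)|$.
\item[(ii)] The images of disjoint compact subsets of $K$ meet in a null set. Almost every point has at most one preimage in $K$, and every point has finitely many. Non-empty relatively open subsets of $K$ have images of positive measure.
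\item[(iii)] Let $J\subseteq\phi(K)$ be a non-empty open interval and let $\psi$ be affine, with $\nabla\psi$ and $\nabla\phi$ linearly independent. Then there are $x,x'\in K$ with $\phi(x)=\phi(x')\in J$ and $\psi(x)\neq\psi(x')$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) and the first claim of (ii) are immediate from Theorem \ref{thm:F}. Applying that claim to countably many pairs of disjoint closed balls gives almost everywhere injectivity. If a point has $k$ preimages, then small balls around them, together with \eqref{eq:low} and (i), give $kr_{\min}\leq2\|\nabla\phi\|/|\phi(K)|$. The last claim of (ii) follows from \eqref{eq:low}.

If (iii) fails, then $\psi=g\circ\phi$ on $K\cap\phi^{-1}(J)$, and $g$ is continuous because $K$ is compact. The graph of $g$ is a Lipschitz image of a subset of $K$, so it has finite length. Hence $g$ has bounded variation and is differentiable at some point $\phi(x)\in J$, with $x\in K$. Put $\chi=\psi-g'(\phi(x))\phi$. Then $\chi(y)-\chi(x)=o(\|y-x\|)$ as $y\to x$ in $K$, contrary to \eqref{eq:width}.
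\end{proof}

The maps $S_{i}$ have the \emph{weak separation property} if the identity is an isolated point of the set of all maps $S_{u}^{-1}\circ S_{w}$, where $u,w$ are words \cite{Ze}. Write $\dim_{A}$ for the Assouad dimension.

\begin{thm}[{Garc\'ia \cite{Ga}}]\label{thm:G}
If a self-similar set $K\subseteq\R^{d}$ lies in no affine hyperplane and its defining maps fail the weak separation property, then there is a linear subspace $V\neq\{0\}$ with $\dim_{A}K=\dim V+\dim_{A}\Pi_{V^{\perp}}(K)$.
\end{thm}

In our situation the right side would exceed $1$. Indeed, $d\geq2$, and by \eqref{eq:width} a projection of $K$ onto a non-zero subspace is uniformly perfect, so it has positive Assouad dimension. But $K$ is Ahlfors $1$-regular by \eqref{eq:low} and Lemma \ref{lem:thick}(i), so $\dim_{A}K=1$. Thus the weak separation property holds.

For $0<\rho<1$ consider the set of maps $\mathcal{S}(\rho)=\{S_{w}:r_{w}\leq\rho<r_{w^{-}}\}$. The images of $K$ under these maps cover $K$. The next lemma is a standard consequence of weak separation; the maximality argument goes back to Schief \cite{Sc}, see also \cite{FL,Ze}.

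\begin{lem}\label{lem:sep}
There is $N_{0}$ such that an open ball of radius $\rho<1$ meets $S(K)$ for at most $N_{0}$ maps $S\in\mathcal{S}(\rho)$. Moreover, there is an open set $G$ such that $G\cap K$ is dense in $K$ and $K\cap S_{w}(G)\subseteq K_{w}$ for every word $w$.
\end{lem}

\begin{proof}
Given a ball, fix one such map $S_{0}$. The maps $S_{0}^{-1}\circ S$ lie in a compact subset of the group of similarities that does not depend on the ball. They are uniformly separated by the weak separation property, so their number is bounded.

Let $N_{0}$ be the largest number that occurs, and let it occur for a ball $U$ of radius $\rho$. Composing the corresponding maps with $S_{w}$ gives $N_{0}$ maps in $\mathcal{S}(r_{w}\rho)$ whose images of $K$ meet $S_{w}(U)$. There can be no others, so $K\cap S_{w}(U)\subseteq K_{w}$. Take $G=\bigcup_{w}S_{w}(U)$.
\end{proof}

\section{Perturbed tilings}\label{sec:key}

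This section contains the main step. It says that images of $K$ that all contain an interval cannot be slightly tilted so as to tile that interval with a very small error.

\begin{prop}\label{prop:key}
Let $\A$ be a finite set and $J$ a non-degenerate compact interval. For $a\in\A$ let $\phi_{a,n}\to\phi_{a}$ be affine functions such that $J\subseteq\phi_{a}(K)$ and $|\phi_{a,n}(K)|$ has a positive limit. Assume that
\[
t_{n}:=\max_{a\in\A}\operatorname{dist}(\nabla\phi_{a,n},\R\nabla\phi_{a})>0
\]
for every $n$. Then it is impossible that
\begin{equation}\label{eq:flat}
\int_{J}\Bigl|1-\sum_{a\in\A}1_{\phi_{a,n}(K)}\Bigr|=o(t_{n}).
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{eq:flat}. We may pass to subsequences and shrink $J$. Put $\omega_{a}=\lim_{n}|\phi_{a,n}(K)|/|\phi_{a}(K)|>0$. By Lemma \ref{lem:thick}(i),
\[
|J\cap\phi_{a,n}(K)|=|\phi_{a,n}(K)|\,\mu(\phi_{a,n}^{-1}(J))\longrightarrow\omega_{a}|J|,
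\]
so $\sum_{a}\omega_{a}=1$.

\medskip\noindent\emph{Step 1: groups.} Splitting off the component of the gradient orthogonal to $\nabla\phi_{a}$, write
\begin{equation}\label{eq:normal}
\phi_{a,n}=\alpha_{a,n}\circ\phi_{a}+t_{n}\psi_{a,n}.
\end{equation}
Here the $\alpha_{a,n}$ are affine maps of $\R$ tending to the identity, and along a subsequence $\psi_{a,n}\to\psi_{a}$. For some index $a_{0}$ the gradients of $\psi_{a_{0}}$ and $\phi_{a_{0}}$ are linearly independent.

We may assume that for every pair $a,b$ the affine functions $(\alpha_{a,n}-\alpha_{b,n})/t_{n}$ either converge, or tend to infinity in norm and converge after normalisation. In the first case we put $a$ and $b$ in the same \emph{group}. In the second case we shrink $J$ to avoid the zero of the normalised limit. The functions then tend uniformly on $J$ to $+\infty$ or to $-\infty$, and in the case of $+\infty$ we say that the group of $b$ \emph{precedes} that of $a$. This orders the groups totally.

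Within a group we absorb the differences of the $\alpha_{a,n}$ into the $\psi_{a,n}$. So we may assume that $\alpha_{a,n}$ depends only on $n$ and on the group of $a$. The stated properties of \eqref{eq:normal} are preserved.

\medskip\noindent\emph{Step 2: equal or disjoint graphs.} Let
\[
X_{a}=\{(\phi_{a}(x),\psi_{a}(x)):x\in K,\ \phi_{a}(x)\in J\}.
\]
We shrink $J$ so that any two of these compact sets are equal or disjoint. To see that this is possible, consider the set of first coordinates of $X_{a}\cap X_{b}$. If it is not all of $J$, shrink $J$ to avoid it. Otherwise, by Lemma \ref{lem:thick}(ii), over almost every point of $J$ both $X_{a}$ and $X_{b}$ consist of the same single point. By the same lemma these points are dense in both sets over the interior of $J$. Hence $X_{a}=X_{b}$ once $J$ is shrunk slightly.

\medskip\noindent\emph{Step 3: bands.} By Lemma \ref{lem:thick} there is $e_{1}$ in the interior of $J$ such that, among the non-empty finite sets
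\[
Y_{a}=\{y:(e_{1},y)\in X_{a}\},
\]
the set $Y_{a_{0}}$ has at least two elements. Choose $\delta>0$ such that distinct elements of $\bigcup_{a}Y_{a}$ differ by at least $4\delta$.

Let $0<\varepsilon<\delta$, to be specified at the end. Take a compact interval $J'\subseteq J$ centred at $e_{1}$ such that $\operatorname{dist}(\psi_{a}(x),Y_{a})\leq\varepsilon$ whenever $x\in K$ and $\phi_{a}(x)\in J'$. For $y\in Y_{a}$ define
\[
K_{a,y}=\{x\in K:\phi_{a}(x)\in J',\ |\psi_{a}(x)-y|\leq\varepsilon\},\qquad B_{a,y}=\phi_{a}(K_{a,y}).
\]
We call the compact sets $B_{a,y}$ the \emph{bands} of $a$. They depend on $a$ only through $X_{a}$. For fixed $a$ they cover $J'$ and meet each other in null sets.

Suppose that $x\in K_{a,y}$ and that $e=\phi_{a}(x)$ is interior to $J'$. Then $K_{a,y}$ contains a neighbourhood of $x$ in $K$. By \eqref{eq:low} and Theorem \ref{thm:F},
\begin{equation}\label{eq:band}
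|B_{a,y}\cap[e-\rho,e+\rho]|\geq\kappa\rho\qquad\text{for all small }\rho>0,
\end{equation}
where $\kappa=r_{\min}\min_{a}|\phi_{a}(K)|/\|\nabla\phi_{a}\|$ does not depend on $\varepsilon$.

Let $Z$ be the union of the boundaries of all the bands. It is closed and nowhere dense. Two bands of $a_{0}$ contain $e_{1}$, and by \eqref{eq:band} neither contains it in its interior, so $e_{1}\in Z$. Start at a point of $J'\setminus Z$ to the left of $e_{1}$ and move right until $Z$ is reached. This gives $e_{0}\in Z$ in the interior of $J'$ and $\tau>0$ with $(e_{0}-\tau,e_{0})\subseteq J'\setminus Z$. For each $a$ exactly one band, say $B_{a,y_{a}}$, contains $(e_{0}-\tau,e_{0})$, and the other bands of $a$ miss this interval.

Call $a$ \emph{active} if at least two of its bands contain $e_{0}$. Call $(a,y)$ \emph{active} if $a$ is active and $e_{0}\in B_{a,y}$. If $a$ is not active, then $B_{a,y_{a}}$ contains a neighbourhood of $e_{0}$ and its other bands miss one. Since $e_{0}\in Z$, some index is active.

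\medskip\noindent\emph{Step 4: a gap or an overlap.} Let $\mathcal{G}$ be the first group that contains an active index, and let $\alpha_{n}$ be its common map. Let $p$ be the least $y$ for which $(a,y)$ is active for some $a\in\mathcal{G}$. Put $\A'=\{a\in\mathcal{G}:(a,p)\text{ is active}\}$.

Let $I_{n}$ be the closed interval with centre $\alpha_{n}(e_{0})+t_{n}p$ and radius $\delta t_{n}$. Let $I_{n}(a,y)$ be the closed interval of the same radius whose centre $c_{n}(a,y)$ is defined by
\begin{equation}\label{eq:centre}
\alpha_{a,n}(c_{n}(a,y))+t_{n}y=\alpha_{n}(e_{0})+t_{n}p.
\end{equation}
All these intervals shrink to $e_{0}$. From now on $n$ is large, depending on $\varepsilon$. Then $K\cap\phi_{a,n}^{-1}(I_{n})\subseteq\bigcup_{y}K_{a,y}$, and on $K_{a,y}$ the function $\phi_{a,n}$ differs from $\alpha_{a,n}\circ\phi_{a}+t_{n}y$ by at most $2\varepsilon t_{n}$. Applying Lemma \ref{lem:thick}(i) to both $\phi_{a,n}$ and $\phi_{a}$ gives
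\begin{equation}\label{eq:mass}
|I_{n}\cap\phi_{a,n}(K)|=\omega_{a}\Sigma_{a}+O(\varepsilon t_{n}),\qquad\Sigma_{a}=\sum_{y\in Y_{a}}|B_{a,y}\cap I_{n}(a,y)|,
\end{equation}
with an implied constant independent of $\varepsilon$.

Bands that do not contain $e_{0}$ contribute nothing to $\Sigma_{a}$. If $a$ is not active, then $\Sigma_{a}=2\delta t_{n}$. Let $(a,y)$ be active, and not of the form $(a,p)$ with $a\in\A'$. Then either $\mathcal{G}$ precedes the group of $a$, or $a\in\mathcal{G}$ and $y\geq p+4\delta$. In both cases \eqref{eq:centre} gives $c_{n}(a,y)\leq e_{0}-2\delta t_{n}$, so $I_{n}(a,y)\subseteq(e_{0}-\tau,e_{0})$. This pair therefore contributes $2\delta t_{n}$ if $y=y_{a}$, and $0$ otherwise. It follows that $\Sigma_{a}=2\delta t_{n}$ for every $a\notin\A'$.

The sets $X_{a}$ with $a\in\A'$ all contain $(e_{1},p)$, so they are equal by Step 2. Hence these indices have the same bands and the same $y_{a}$. For them $I_{n}(a,p)$ is centred at $e_{0}$. There are two cases.

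If $y_{a}\neq p$, then $y_{a}$ contributes $2\delta t_{n}$, and \eqref{eq:band} for $B_{a,p}$ gives $\Sigma_{a}\geq(2+\kappa)\delta t_{n}$ for every $a\in\A'$.

If $y_{a}=p$, then only $p$ contributes. Applying \eqref{eq:band} to another band of $a$ that contains $e_{0}$ gives $\Sigma_{a}\leq(2-\kappa)\delta t_{n}$ for every $a\in\A'$.

In either case \eqref{eq:mass} and $\sum_{a}\omega_{a}=1$ yield
\[
\Bigl|\sum_{a\in\A}|I_{n}\cap\phi_{a,n}(K)|-|I_{n}|\Bigr|\geq\bigl(\kappa\delta\min_{a}\omega_{a}-C\varepsilon\bigr)t_{n},
\]
with $C$ independent of $\varepsilon$. For small $\varepsilon$ this contradicts \eqref{eq:flat}.
\end{proof}

\section{Long projections of self-similar sets}\label{sec:main}

We now produce the configuration that Proposition \ref{prop:key} forbids by magnifying a long projection at a density point. We use the elementary fact that $|\phi(K)|\geq\limsup_{n}|\phi_{n}(K)|$ whenever $\phi_{n}\to\phi$.

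\begin{lem}\label{lem:zoom}
Let $\xi_{n}\to\xi$ be unit vectors with $|\xi_{n}(K)|\geq c>0$, let $0<\varepsilon_{n}\to0$ and let $T\in\Tb$. Along a subsequence there are $\rho_{n}\in(0,1)$, $u_{n}\in\R$ and maps $S_{1,n},\dots,S_{N,n}\in\mathcal{S}(\rho_{n})$, with $N$ fixed, such that the functions
\[
\pi_{n}(x)=(\xi_{n}\cdot x-u_{n})/\rho_{n},\qquad\phi_{a,n}=\pi_{n}\circ S_{a,n}
\]
have the following properties.
\begin{enumerate}
\item[(i)] $S_{1,n}$ has ratio $\rho_{n}$, its orthogonal part is within $\varepsilon_{n}$ of $T$, and $\phi_{1,n}(K)\subseteq[0,1]$.
\item[(ii)] $|[0,1]\setminus\pi_{n}(K)|\leq\varepsilon_{n}$ and $K\cap\pi_{n}^{-1}([0,1])\subseteq\bigcup_{a}S_{a,n}(K)$.
\item[(iii)] Each $\phi_{a,n}$ converges to a thick function $\phi_{a}$, and $|\phi_{a,n}(K)|$ has a positive limit.
\end{enumerate}
Moreover, $(O^{*}\xi)(K)$ has non-empty interior for some $O\in\Tb$.
\end{lem}

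\begin{proof}
Fix $n$. By compactness there is a finite set $W$ of words such that for every $O\in\Tb$ some $v\in W$ has $\|OT_{v}-T\|<\varepsilon_{n}$. Take $x\in K$ such that $\xi_{n}\cdot x$ is a density point of $\xi_{n}(K)$, and a long word $w'$ with $x\in K_{w'}$. Choose $v\in W$ such that $w=w'v$ satisfies $\|T_{w}-T\|<\varepsilon_{n}$. Put $S_{1,n}=S_{w}$, $\rho_{n}=r_{w}$ and $u_{n}=\min\xi_{n}(K_{w})$. Then (i) holds. The interval $[u_{n},u_{n}+\rho_{n}]$ lies within $2r_{w'}$ of $\xi_{n}\cdot x$ and has length at least $r_{w'}\min_{v\in W}r_{v}$. So the first part of (ii) holds if $w'$ is long enough.

Let the $S_{a,n}$ be all the maps in $\mathcal{S}(\rho_{n})$ whose image of $K$ meets $\pi_{n}^{-1}([0,1])$. By Lemma \ref{lem:thick}(i) we have $\mu(\pi_{n}^{-1}([-1,2]))\leq3\rho_{n}/c$. By \eqref{eq:low}, a $\rho_{n}$-separated subset of $K\cap\pi_{n}^{-1}([0,1])$ therefore has at most $9/(cr_{\min})$ points. Lemma \ref{lem:sep} now bounds the number of maps independently of $n$. The functions $\phi_{a,n}$ form a bounded family, and $|\phi_{a,n}(K)|\geq cr_{\min}$ by Theorem \ref{thm:F}. This gives (iii) along a subsequence.

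By (ii) the compact sets $\phi_{a}(K)$ cover $[0,1]$, so one of them has non-empty interior. Each $\nabla\phi_{a}$ is a positive multiple of $O^{*}\xi$ for some $O\in\Tb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there are unit vectors $\xi_{n}\to\xi$ with $\xi_{n}\neq\xi$ and $|\xi_{n}(K)|\geq c$. By Lemma \ref{lem:zoom} there is $T\in\Tb$ such that $(T^{*}\xi)(K)$ has non-empty interior. Apply the lemma again, with this $T$ and with $\varepsilon_{n}=\|\xi_{n}-\xi\|^{2}$. Then $\nabla\phi_{1}=T^{*}\xi$, so $\phi_{1}(K)\subseteq[0,1]$ has non-empty interior. The unit vectors $\nabla\phi_{1,n}$ tend to $T^{*}\xi$ and are at distance at least $\|\xi_{n}-\xi\|-\varepsilon_{n}$ from it. Hence, for large $n$,
\begin{equation}\label{eq:tilt}
\operatorname{dist}(\nabla\phi_{1,n},\R\nabla\phi_{1})\geq\tfrac{1}{2}\|\xi_{n}-\xi\|.
\end{equation}

The sets $S_{a,n}(K)$ may overlap, so we first discard some of them. Let $G$ be as in Lemma \ref{lem:sep}. The compact set $\phi_{a}(K\setminus G)$ is nowhere dense. Indeed, if it contained an open interval $I\neq\emptyset$, then $K\cap G\cap\phi_{a}^{-1}(I)$ would be non-empty and relatively open, and each point of its image would have two preimages in $K$. This contradicts Lemma \ref{lem:thick}(ii).

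We can therefore choose $e$ in the interior of $\phi_{1}(K)$ such that, for every $a$, the point $e$ lies neither in $\phi_{a}(K\setminus G)$ nor on the boundary of $\phi_{a}(K)$, and has at most one $\phi_{a}$-preimage in $K$. Let $\A_{0}=\{a:e\in\phi_{a}(K)\}$, and for $a\in\A_{0}$ let $x_{a}\in K\cap G$ be the preimage of $e$. Along a subsequence the limits
\[
D(a,b)=\lim_{n}\|S_{a,n}(x_{a})-S_{b,n}(x_{b})\|/\rho_{n}\in[0,\infty],\qquad a,b\in\A_{0},
\]
exist. The condition $D(a,b)=0$ defines an equivalence relation. Let $\A\subseteq\A_{0}$ be a set of representatives with $1\in\A$.

Choose $\sigma>0$ such that $B(x_{a},2\sigma/r_{\min})\subseteq G$ for all $a\in\A_{0}$, and such that every non-zero $D(a,b)$ exceeds $3\sigma$. Let $J$ be a short compact interval centred at $e$, contained in $\phi_{a}(K)$ for all $a\in\A_{0}$. Put $L_{a,n}=K\cap\phi_{a,n}^{-1}(J)$. If $J$ is short enough and $n$ is large, then $L_{a,n}$ is empty for $a\notin\A_{0}$ and lies in $B(x_{a},\sigma)$ for $a\in\A_{0}$. The sets $S_{a,n}(L_{a,n})$ with $a\in\A$ are then pairwise disjoint. If $D(a,b)=0$, then for large $n$
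\[
S_{b,n}(L_{b,n})\subseteq K\cap S_{a,n}(G)\subseteq S_{a,n}(K),
\]
and so $S_{b,n}(L_{b,n})\subseteq S_{a,n}(L_{a,n})$. Thus $K\cap\pi_{n}^{-1}(J)$ is the disjoint union of the compact sets $S_{a,n}(L_{a,n})$, $a\in\A$.

By Lemma \ref{lem:thick}(ii), applied to $\pi_{n}$, the sets $J\cap\phi_{a,n}(K)$ with $a\in\A$ meet each other in null sets. Their union is $J\cap\pi_{n}(K)$. Consequently
\[
\int_{J}\Bigl|1-\sum_{a\in\A}1_{\phi_{a,n}(K)}\Bigr|\leq\varepsilon_{n}=\|\xi_{n}-\xi\|^{2}.
\]
In view of \eqref{eq:tilt}, this contradicts Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:width} every interval projection has length at least $c_{0}$, which gives (i). Part (ii) is immediate. For (iii), let $\xi$ be a unit vector in $M$. By Theorem \ref{thm:F}, all the sets $(O^{*}\xi)(K)$ with $O\in\Tb$ have the same positive measure. So the orbit of $\xi$ is finite, and by density each of its elements is of the form $T_{w}^{*}\xi$. Lemma \ref{lem:zoom}, applied to a constant sequence, shows that some $(T_{w}^{*}\xi)(K)$ has non-empty interior. Then so does $\xi(K_{w})\subseteq\xi(K)$.
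\end{proof}

\section{Counting interval projections in the plane}\label{sec:plane}

Let $K$ be as in Theorem \ref{thm:plane} and put $n=\#IP(K)$. We may assume that $n\geq3$. Place the origin at the centre of mass of $\mu$, and let
\[
\Theta=\{\xi\in\R^{2}:\xi(K)=[-1,1]\},\qquad Q(\xi)=3\int(\xi\cdot x)^{2}\,d\mu(x).
\]
If $\xi(K)$ is an interval, then the image measure $\xi_{*}\mu$ is uniform on it and has mean zero. Hence $\#\Theta=2n$, and $\Theta$ lies on the ellipse $Q=1$. This use of the moment of inertia comes from \cite{F2}.

\begin{proof}[Proof of Theorem \ref{thm:plane}(i)]
By Archimedes' theorem, every coordinate of a uniformly distributed point of the unit sphere in $\R^{3}$ is uniformly distributed on $[-1,1]$. So a suitable linear image $\nu$ of the spherical measure is supported on a solid ellipse in $\R^{2}$ and has the property that $\xi_{*}\nu$ is uniform on $[-Q(\xi)^{1/2},Q(\xi)^{1/2}]$ for every $\xi\neq0$.

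The homogeneous polynomial $\xi\mapsto\int(\xi\cdot x)^{j}\,d(\mu-\nu)$ of degree $j$ vanishes on $n$ lines. Thus $\mu$ and $\nu$ have the same moments of degree less than $n$. Since $\sum_{i}r_{i}=1$, we have $\mu=\sum_{i}r_{i}S_{i*}\mu$. It follows that the signed measure $\nu-\sum_{i}r_{i}S_{i*}\nu$ annihilates all polynomials of degree less than $n$.

Each projection of this signed measure has as its density a compactly supported step function with at most $2m+2$ jumps, and hence with at most $2m$ changes of sign. If $n>2m$, then testing against a polynomial with the same changes of sign shows that the density is zero. All projections then vanish, so $\nu=\sum_{i}r_{i}S_{i*}\nu$. The support of $\nu$ is therefore $K$, contrary to $\dim_{H}K\leq1$.
\end{proof}

In case (ii), Corollary \ref{cor:main}(iii) shows that the common orthogonal part has finite order. Passing to an iterate, we may assume that the maps are homotheties of equal ratio. So from now on $S_{i}(x)=\pm r_{i}x+v_{i}$.

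\begin{lem}\label{lem:tile}
After deleting some maps, without changing $K$, the intervals $[\xi\cdot v_{i}-r_{i},\,\xi\cdot v_{i}+r_{i}]$ tile $[-1,1]$ for every $\xi\in\Theta$.
\end{lem}

\begin{proof}
These intervals are the sets $\xi(K_{i})$. By Theorem \ref{thm:F}, the $i$th and the $j$th overlap in length $2\mu(K_{i}\cap K_{j})$, independently of $\xi\in\Theta$. Suppose that this length is strictly between $0$ and $2\min\{r_{i},r_{j}\}$. Then $|\xi\cdot(v_{i}-v_{j})|$ is a non-zero constant on $\Theta$. Two lines meet an ellipse in at most four points, so this contradicts $n\geq3$. If the length is $2r_{j}$, then $K_{j}\subseteq K_{i}$ and we may delete $S_{j}$.
\end{proof}

Multiply all the $r_{i}$ and $v_{i}$ by a constant $R>0$, which we are free to choose, and keep their names. For $\xi\in\Theta$, the intervals with endpoints
\[
a_{i}(\xi)=\xi\cdot v_{i}-r_{i},\qquad b_{i}(\xi)=\xi\cdot v_{i}+r_{i}
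\]
now tile $[-R,R]$. There are at least two of them, and the $v_{i}$ span $\R^{2}$. Let $\Gamma$ be the additive group generated by the $r_{i}$, and put
\[
\Lambda=\{\xi\in\R^{2}:\xi\cdot v_{i}\in\Gamma\text{ for all }i\}.
\]
Since $R\in\Gamma$ and $a_{i}(\xi)\in-R+2\Gamma$, the set $\Theta$ lies in $\Lambda$ and in a single coset of $2\Lambda$.

\begin{lem}\label{lem:rigid}
Let $q$ be a positive integer. If three distinct elements of $\Theta$ are congruent modulo $q\Lambda$, then all the endpoints of their tilings are congruent to $\pm R$ modulo $q\Gamma$.
\end{lem}

\begin{proof}
Let $f$ be the indicator function of the complement of $\{-R,R\}+q\Gamma$. The numbers $f(a_{i})$ and $f(b_{i})$ are the same for the three vectors. For each of them, telescoping along the tiling gives
\[
0=\sum_{i}\bigl(b_{i}f(b_{i})-a_{i}f(a_{i})\bigr)=\xi\cdot\sum_{i}\bigl(f(b_{i})-f(a_{i})\bigr)v_{i}+\sum_{i}r_{i}\bigl(f(b_{i})+f(a_{i})\bigr).
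\]
The right side is an affine function of $\xi$ that vanishes at three points of an ellipse, so it is identically zero. In particular the last sum vanishes, and its terms are non-negative.
\end{proof}

If $\Gamma$ has rank $1$, we choose $R$ so that $\Gamma=\Z$. Then $\Lambda$ is a lattice. The form $Q$ takes the value $1$ at three pairwise independent lattice vectors, so it is rational on $\Lambda$. Let $P$ be a multiple of $Q$ that has coprime integer coefficients in a basis of $\Lambda$. It takes a constant integer value $P_{0}$ on $\Theta$.

\begin{proof}[Proof of Theorem \ref{thm:plane}(ii)]
Here every $r_{i}$ equals $1$ and $R\geq2$. The endpoints $-R,-R+2,\dots,R$ cover all residues modulo $3$. By Lemma \ref{lem:rigid}, each coset of $3\Lambda$ contains at most two elements of $\Theta$. Modulo $3$, the polynomial $P-P_{0}$ is non-zero and has degree $2$, so it has at most six zeros in $\Lambda/3\Lambda$. Thus $2n\leq12$.
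\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}(iii)]
Divide $\Theta$ into \emph{classes} by congruence modulo $4\Lambda$. The group $\Lambda$ embeds in $\Gamma^{2}$, so there are at most $4^{k}$ classes. If some class has three elements, then Lemma \ref{lem:rigid} gives $r_{i}\in\{0,R\}+2\Gamma$ for all $i$. This forces $\Gamma$ to have rank $1$ and, when $\Gamma=\Z$, forces $R$ to be odd. Hence $2n\leq2\cdot4^{k}$ if the rank is at least $2$.

Now let $\Gamma=\Z$, so that there are at most four classes. We show that $\#\Theta\leq16$. We may assume that some class $C$ has more than four elements, and then $R$ is odd. Let $t\geq2$ be maximal such that three elements of $C$ are congruent modulo $2^{t}\Lambda$, and let $\xi$ be one of them. The endpoints for $\xi$ are congruent to $\pm R$ modulo $2^{t}$, and the sign is determined modulo $4$.

Take $\xi'\in C$ and run through its tiling from left to right. If $a_{i}(\xi')\equiv\pm R\pmod{2^{t}}$, then $a_{i}(\xi')\equiv a_{i}(\xi)\pmod{2^{t}}$, because the two agree modulo $4$. Hence $b_{i}(\xi')\equiv b_{i}(\xi)\equiv\pm R\pmod{2^{t}}$. By induction, $\xi'\in\xi+2^{t}\Lambda$. Each of the four cosets of $2^{t+1}\Lambda$ in $\xi+2^{t}\Lambda$ contains at most two elements of $C$. So $\#C\leq8$, and $C$ meets at least three of these cosets.

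Let $\beta(\xi,u)=P(\xi+u)-P(\xi)-P(u)$. For $u\in\Lambda$,
\begin{equation}\label{eq:polar}
\xi+2^{s}u\in\Theta\quad\Longrightarrow\quad\beta(\xi,u)+2^{s}P(u)=0.
\end{equation}
Taking $s=t$, we see that the linear form $\beta(\xi,\cdot)$ is divisible by $2^{t}$. Otherwise, dividing by the largest power of $2$ in it would confine $u$ to two residues modulo $2\Lambda$. Taking $s=1$ in \eqref{eq:polar}, we then see that $P(u)$ is even whenever $\xi+2u\in\Theta$. So the number of classes is at most the number of zeros of $P$ modulo $2$ on $\Lambda/2\Lambda$, which is at most three.

If there are at most two zeros, then $\#\Theta\leq8+8$. If there are three, then $\beta$ is non-degenerate modulo $2$, so $\xi\in2^{t}\Lambda\subseteq4\Lambda$. In that case only the class of $0$ can have more than four elements, and $\#\Theta\leq8+4+4$.
\end{proof}

\section{Examples}

In each example the ratios sum to $1$ and some projection is a non-degenerate interval, so the attractor is a $1$-set.

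\begin{example}
The bound in Theorem \ref{thm:plane}(ii) is attained. Identify $\R^{2}$ with $\mathbb{C}$, let $\zeta=e^{2\pi i/3}$, and take the seven maps $x\mapsto x/7+v$ with $v\in\{0,\pm1,\pm\zeta,\pm\zeta^{2}\}$. They satisfy the strong separation condition. For each of the six permutations of $(1,2,-3)$ there is a real linear function $\xi$ taking these values at $1,\zeta,\zeta^{2}$, and no two of these functions are proportional. Each $\xi(K)$ is the attractor of the maps $x\mapsto x/7+j$ with $j=-3,\dots,3$, which is $[-7/2,7/2]$.
\end{example}

\begin{example}
The bound in Theorem \ref{thm:plane}(i) is attained for $m=2$. The maps $(x,y)\mapsto(-y/2\pm1,\,x/2)$ have attractor $C\times\frac{1}{2}C$, where $C=\{\sum_{j\geq0}\pm4^{-j}\}$. This is an affine image of the four corner set. Since $C+2C=[-4,4]$, the functions $x\pm y$ and $x\pm4y$ all map it onto intervals.
\end{example}

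\begin{example}
We prove Theorem \ref{thm:many}. Let $n\geq3$ and let $\mathbf{e}_{1},\dots,\mathbf{e}_{d}$ be the standard basis. Put $z(\theta)=\cos\theta\,\mathbf{e}_{1}+\sin\theta\,\mathbf{e}_{2}$. Choose $\theta$ so that the numbers $c_{j}=\frac{1}{2}\cos(\theta+2\pi j/n)$, $1\leq j\leq n$, are distinct. Choose $r>0$ so small that the intervals $[c_{j}-r,c_{j}+r]$ are disjoint and lie in $(-1,1)$. Complete them to a tiling of $[-1,1]$ by at least $d-2$ further intervals $[h_{l}-s_{l},h_{l}+s_{l}]$, numbered so that $h_{1}\neq0$. Take the homotheties
\[
x\mapsto rx+\tfrac{1}{2}z(2\pi j/n)\qquad\text{and}\qquad x\mapsto s_{l}x+h_{l}\mathbf{e}_{3}+w_{l},
\]
where $w_{l}=\mathbf{e}_{l+2}$ for $2\leq l\leq d-2$ and $w_{l}=0$ otherwise. Their fixed points affinely span $\R^{d}$, so the attractor $K$ lies in no hyperplane.

The $n$ vectors $\xi_{k}=z(\theta+2\pi k/n)+\mathbf{e}_{3}$, $1\leq k\leq n$, are pairwise independent. Each of them maps the translation vectors of the first family onto $\{c_{1},\dots,c_{n}\}$, and maps $h_{l}\mathbf{e}_{3}+w_{l}$ to $h_{l}$. So $\xi_{k}(K)$ is the attractor of the increasing affine maps that send $[-1,1]$ onto the intervals of our tiling. Hence $\xi_{k}(K)=[-1,1]$ for every $k$.
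\end{example}

\begin{thebibliography}{99}
\bibitem{Be} A.~S. Besicovitch, On the fundamental geometrical properties of linearly measurable plane sets of points (III), \emph{Math. Ann.} 116 (1939), 349--357.
\bibitem{Er} K.~I. Ero\u{g}lu, On planar self-similar sets with a dense set of rotations, \emph{Ann. Acad. Sci. Fenn. Math.} 32 (2007), 409--424.
\bibitem{Fa} K.~J. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.
\bibitem{F1} \'A. Farkas, Projections of self-similar sets with no separation condition, \emph{Israel J. Math.} 214 (2016); arXiv:1307.2841.
\bibitem{F2} \'A. Farkas, Interval projections of self-similar sets, \emph{Ergodic Theory Dynam. Systems} 40 (2020); arXiv:1611.05948.
\bibitem{FL} D.-J. Feng and K.-S. Lau, Multifractal formalism for self-similar measures with weak separation condition, \emph{J. Math. Pures Appl.} 92 (2009), 407--428.
\bibitem{Ga} I. Garc\'ia, Assouad dimension and local structure of self-similar sets with overlaps in $\R^{d}$, \emph{Adv. Math.} 370 (2020); arXiv:1909.03148.
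\bibitem{Ke} R. Kenyon, Projecting the one-dimensional Sierpinski gasket, \emph{Israel J. Math.} 97 (1997), 221--238.
\bibitem{LW} J.~C. Lagarias and Y. Wang, Tiling the line with translates of one tile, \emph{Invent. Math.} 124 (1996), 341--365.
\bibitem{Sc} A. Schief, Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} 122 (1994), 111--115.
\bibitem{Wu} M. Wu, Projection theorems with countably many exceptions and applications to the exact overlaps conjecture, arXiv:2503.21923.
\bibitem{Ze} M.~P.~W. Zerner, Weak separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3529--3539.
\end{thebibliography}

\end{document}
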